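\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\la}{\lambda}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{{\sc Theorem}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{prop}[thm]{{\sc Proposition}}
\numberwithin{equation}{section}
\newenvironment{Dem}{\par\smallskip\noindent{\sc Proof --} }{\hfill$\rhd$\par\medskip}

\title[Fluctuations for unbounded Achlioptas rules]{Gaussian fluctuations of the giant component for unbounded Achlioptas rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riordan and Warnke asked under which conditions a convergent Achlioptas process is asymptotically normal. We show that it is enough for the rule to be triangular, as are the explosive percolation rule of da Costa, Dorogovtsev, Goltsev and Mendes, the adjacent edge rule and the triangle rule. For every such rule, the size of the giant component satisfies a non-degenerate functional central limit theorem in the whole supercritical phase, and its scaling limit is real analytic there. No assumption is made on the nature of the phase transition. For arbitrary size rules, the product and sum rules included, the component counts and the susceptibility are shown to be asymptotically normal before the blow-up time.
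\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{a) Achlioptas processes.} Fix $\ell\geq 2$ and start from the empty graph on $n$ vertices. At each step, draw $\ell$ independent uniform vertices $v_1,\dots,v_\ell$ and let $c=(c_1,\dots,c_\ell)$ be the sizes of their components. A \emph{size rule} picks a pair $\{i,j\}$, deterministically or according to a law which depends only on $c$, and the edge $v_iv_j$ is added. Loops and repeated edges are allowed. The case $\ell=2$ is the Erd\H os--R\'enyi process. In Achlioptas' original setting $\ell=4$ and one chooses between $v_1v_2$ and $v_3v_4$.

Write $A,B$ for the sizes attached to the selected pair. If the $\ell$ components are distinct, the number of vertices in components of size $k$ changes by
\[
\Delta_k=k\bigl(\one_{A+B=k}-\one_{A=k}-\one_{B=k}\bigr).
\]
Let $d_k(c)$ be the mean of $\Delta_k$ given $c$. The proportions $\rho_k(t)$ of vertices in components of size $k$ after $tn$ steps should thus solve the coagulation equation
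\begin{equation}\label{Eq}
\dot\rho_k=F_k(\rho),\qquad F_k(\mu)=\sum_{c}d_k(c)\,\mu_{c_1}\cdots\mu_{c_\ell}.
\end{equation}
After a critical time $t_c$ the mass $S(t)=1-\sum_k\rho_k(t)$ is positive. It represents the giant component, and has to be included in the sum over $c$ as a component of very large size.

A rule is of \emph{bounded size} if it treats all sizes above some constant alike. The phase transition is then of Erd\H os--R\'enyi type \cite{BBW,RWbounded}. Unbounded rules became a subject of their own with the discovery of explosive percolation \cite{ADS}. Their transition is continuous \cite{RWcont}, but their critical exponents are believed to depend on the rule \cite{dCDGM}, and simulations show unusually broad fluctuations near $t_c$ \cite{Grassberger}.

\medskip

\noindent\textbf{b) Fluctuations.} Let $L_1(t)$ be the size of the largest component after $\lfloor tn\rfloor$ steps. Riordan and Warnke \cite{RWconv} proved, under mild conditions on the rule, that $L_1(t)/n$ converges to $S(t)$ whenever \eqref{Eq} has a unique solution. They observe that in all the known convergent examples the system is triangular: there is a constant $K$ such that the $k$-th equation involves only $\rho_1,\dots,\rho_{\max(k,K)}$. They then ask, in section 1.1 of their article, which conditions are needed to establish asymptotic normality.

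We prove that triangularity of the rule, in the sense of section \ref{SubTriangular}, is enough. For such a rule $(L_1(t)-nS(t))/\sqrt n$ converges to a non-degenerate Gaussian process on $(t_c,\infty)$. This covers all the convergent examples listed in \cite{RWconv}, in particular the unbounded rules of \cite{dCDGM} and \cite{DM}.

\medskip

\noindent\textbf{c) Strategy for crossing the critical time.} Any fixed number of component counts satisfies a central limit theorem, by a classical argument. The giant is what remains when \emph{all} the small components are removed, so we need a bound on the fluctuations which is summable in $k$. These fluctuations are driven by the linearized equation
\[
\dot z=DF\bigl(\rho(t)\bigr)z,
\]
whose $k$-th row has entries of order $k$. Gronwall's lemma only says that an error at size $k$ is amplified by at most $e^{Ck}$. The usual estimates with polynomial weights require moments of $\rho(t)$, and these blow up at $t_c$, at a rate which is not known for unbounded rules. We use instead the norms $\sum_k k e^{-\la(t)k}|z_k|$, with an exponent that first increases and then decreases.

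\smallskip

\textbf{(i)} In a triangular system, a perturbation at a large size $a$ acts only on sizes $k\geq a$. The mergers in which the perturbed components take part move the perturbation to sizes of smaller weight. Any other effect requires a second component of size at least $a/2$, and before $t_c$ such components are rare. Hence the norm stays bounded until just after $t_c$, at the price of an \emph{arbitrarily small} increase of $\la$.

\smallskip

\textbf{(ii)} After $t_c$ a triangular rule cannot prevent the giant from absorbing components of size $k$ at a rate proportional to $k$. This damping lets $\la$ decrease at a fixed speed. It reaches $0$ shortly after $t_c$, and the summable bound follows.

\medskip

\noindent\textbf{d) Organisation of the article.} Section \ref{SecSmall} defines triangular rules and treats finitely many sizes. The main result, theorem \ref{Main}, is stated and proved in section \ref{SecGiant}. Earlier work is discussed in section \ref{SecComments}, where we also treat general size rules before blow-up (theorem \ref{General}). The appendix contains the stability lemma used in both proofs.

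\medskip

\noindent\textbf{Notations.} We work on a fixed time interval $[0,t_1]$, and $\NN=\{1,2,\dots\}$.

$\bullet$ $x^n_k(t)$ is the proportion of vertices in components of size $k$ after $\lfloor tn\rfloor$ steps. We set $\xi=x^n-\rho$ and $N=\lfloor n^{1/20}\rfloor$.

$\bullet$ ``Whp'' means with probability tending to $1$, and $O_P(1)$ denotes a tight sequence. Constants $C$ do not depend on $n$, on the sizes $a,k$, or on the truncation level $J$.

\section{Fluctuations of the small components}\label{SecSmall}

\subsection{Triangular rules}\label{SubTriangular}

Call a size rule \emph{triangular} if there is an integer $K$ such that, for every $k\geq K$, the law of the unordered pair
\[
\bigl\{A\wedge(k+1),\,B\wedge(k+1)\bigr\}
\]
depends on $c$ only through $c_1\wedge(k+1),\dots,c_\ell\wedge(k+1)$. In words, what happens to the components of size at most $k$ does not depend on the exact sizes of the larger ones. Bounded-size rules are triangular. So are the following unbounded rules, with $K=1$ and ties broken by position.
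\begin{itemize}
\item The rule of da Costa, Dorogovtsev, Goltsev and Mendes \cite{dCDGM}: $\ell=2m$, and the smallest of the first $m$ components is joined to the smallest of the last $m$.
\item The adjacent edge and triangle rules \cite{DM}: $\ell=3$, and one joins the first component to the smaller of the other two, respectively the two smallest components.
\item The rule which keeps, among $v_1v_2$ and $v_3v_4$, an edge meeting a smallest of the four components.
\end{itemize}
Permuting the $v_i$ at random before applying a rule changes neither the process nor triangularity. We may therefore assume that all rules are symmetric.

\subsection{The limit theorem in finite dimension}

The change in $nx^n_k$ during a step equals $\Delta_k$ unless two of the $v_i$ share a component of size at most $k$, which has probability $O(k/n)$. In all cases it is at most $2k$ in absolute value. So, for any size rule,
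\begin{equation}\label{Decomp}
x^n_k(t)=\one_{k=1}+\int_0^tF_k\bigl(x^n(s)\bigr)ds+M_k(t)+r_k(t),\qquad |r_k(t)|\leq \frac{Ck^2}{n},
\end{equation}
where $M_k$ is a martingale. Note that $\sum_{k\leq N}k^5|r_k|\leq CN^8/n=o(n^{-1/2})$.

\begin{lem}\label{Noise}
One has $\EE\sup_{t\leq t_1}|M_k(t)|\leq Ckn^{-1/2}$. If moreover $\sup_{s\leq t\leq t_1}\sum_{k\leq N}k^{20}x^n_k(t)=O_P(1)$, then
\[
\sup_{s\leq t\leq t_1}\sum_{k\leq N}k^5\,|M_k(t)-M_k(s)|=O_P(n^{-1/2}).
\]
\end{lem}

\begin{Dem}
A step can change $x^n_k$ only if some $c_i$ lies in $[k/2,k]$. The conditional variance of an increment of $M_k$ is thus at most $4\ell k^2n^{-2}\sum_{k/2\leq a\leq k}x^n_a$, and Doob's inequality gives the first claim. For the second, stop the process when the moment of order $20$ first exceeds $X$ after time $s$. For the stopped process, $\EE\sup_t|M_k(t)-M_k(s)|\leq C\sqrt X\,k^{-9}n^{-1/2}$. Sum over $k$ and take $X$ large.
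\end{Dem}

For $J\in\NN$ and $x\in[0,1]^J$ with $|x|=\sum_k x_k\leq 1$, let $\bar x$ be the probability obtained by putting the missing mass $1-|x|$ at $J+1$, and set
\[
F^J(x)=\bigl(F_k(\bar x)\bigr)_{k\leq J}.
\]
This is a polynomial map. From here to the end of section \ref{SecGiant} the rule is triangular and $J\geq K$. Then $F^J_k(x)$ depends only on $x_1,\dots,x_{\max(k,K)}$, and not on $J$. Since $F^J_k(x)\geq-\ell kx_k$ and $\sum_kF^J_k(x)\leq0$, the systems $\dot\rho=F^J(\rho)$, $\rho_k(0)=\one_{k=1}$, have global solutions, and these are compatible as $J$ varies. This defines $(\rho_k)_{k\geq1}$, the non-decreasing function $S=1-\sum_k\rho_k$, and
\[
t_c=\inf\{t\,;\,S(t)>0\}.
\]
Let $\Gamma^J(x)$ be the covariance matrix of $(\Delta_k)_{k\leq J}$ when the $c_i$ are independent with law $\bar x$.

\begin{prop}\label{Finite}
For fixed $J$, the process $(\sqrt n\,\xi_k)_{k\leq J}$ converges in law on $[0,t_1]$ to the Gaussian process given by
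\begin{equation}\label{SDE}
Z(t)=\int_0^tDF^J\bigl(\rho(s)\bigr)Z(s)\,ds+W(t),
\end{equation}
where $W$ is a continuous Gaussian martingale with covariance $\int_0^t\Gamma^J(\rho(s))ds$.
\end{prop}

\begin{Dem}
By \eqref{Decomp}, lemma \ref{Noise} and Gronwall's lemma, $\sup_t|\xi_k|=O_P(n^{-1/2})$ for $k\leq J$. The martingale $(\sqrt nM_k)_{k\leq J}$ has jumps $O(n^{-1/2})$. By triangularity its predictable covariance is $\int_0^t\Gamma^J(x^n(s))ds+O(1/n)$. It therefore converges to $W$, by the martingale central limit theorem \cite[theorem 7.1.4]{EK}. Taylor's formula shows that $\sqrt n\,\xi$ solves \eqref{SDE} with $\sqrt nM+o_P(1)$ in place of $W$, and the solution of \eqref{SDE} depends continuously on $W$.
\end{Dem}

These limits are compatible as $J$ varies, so they define one Gaussian family $(Z_k,W_k)_{k\geq1}$. Note also that $t_c\leq1$: if $S(t)=0$, all but $o(n)$ of the first $tn$ steps reduce the number of components.

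Let $\mcA$ be the smallest set containing $1$ such that $c_i+c_j\in\mcA$ whenever $c\in\mcA^\ell$ and the rule can select $\{i,j\}$ on $c$. This set is infinite, as it is stable under doubling. All component sizes lie in $\mcA$, so $x^n_k$ and $\rho_k$ vanish for $k\notin\mcA$. The loss term in $F_k$ is at most $\ell k\rho_k$, so an induction along the construction of $\mcA$ gives $\rho_k(t)>0$ for all $k\in\mcA$ and $t>0$.

\section{From the small components to the giant}\label{SecGiant}

\begin{thm}[Fluctuations of the giant]\label{Main}
Consider a triangular size rule and let $t_c<t_0<t_1$. The series $Y=-\sum_kZ_k$ converges almost surely, uniformly on $[t_0,t_1]$, to a continuous centred Gaussian process, and
\[
\Bigl(\frac{L_1(t)-nS(t)}{\sqrt n}\Bigr)_{t_0\leq t\leq t_1}\longrightarrow\bigl(Y(t)\bigr)_{t_0\leq t\leq t_1}
\]
in law, in Skorokhod space. The variance of $Y(t)$ is positive for every $t>t_c$, and $S$ is real analytic on $(t_c,\infty)$.
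\end{thm}

The proof rests on three points.
\begin{enumerate}
\item After $t_c$, the sizes of the components other than the largest have bounded moments of all orders (section \ref{SubAbsorb}).
\item The matrices $DF^J$ satisfy one-sided bounds in weighted norms, uniformly in $J$ (section \ref{SubLinear}).
\item One has $\sum_{k\leq N}k|\xi_k|=O_P(n^{-1/2})$, uniformly on $[t_0,t_1]$ (section \ref{SubCross}).
\end{enumerate}
The theorem is deduced from them in section \ref{SubEnd}.

\subsection{Absorption by the giant}\label{SubAbsorb}

We first show that a triangular rule is forced to join large components to larger ones.

\begin{lem}\label{Absorb}
There are $0\leq r\leq\ell-2$ and sizes $k_1<\dots<k_r$ in $\mcA$ with the following property. Put $k_*=\max(K,k_1,\dots,k_r)$, and let $a\in\mcA$, $a>k_*$. If $c$ consists of $k_1,\dots,k_r,a$ and of $\ell-r-1$ sizes larger than $a$, then with probability at least $1/\ell$ the rule joins the vertex of size $a$ to one of the larger ones.
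\end{lem}

\begin{Dem}
Let $K<k_1<\dots<k_j$ with $j\leq\ell-1$, and complete this list by sizes larger than $k_j$. Denote by $p(k_1,\dots,k_j)$ the probability that $k_j$ is joined to a larger size. By triangularity at level $k_j$, it does not depend on the completion. Since exactly one pair is selected,
\[
p(k_1)+p(k_1,k_2)+\dots+p(k_1,\dots,k_{\ell-1})=1.
\]
Choose $K<k_1<k_2<\cdots$ in $\mcA$ successively, with $p(k_1,\dots,k_j)<1/\ell$, for as long as this is possible. By the above identity we are stopped after $r\leq\ell-2$ choices. Then $p(k_1,\dots,k_r,a)\geq1/\ell$ for all $a\in\mcA$ larger than $k_*$.
\end{Dem}

Set $m_j=n^{-1}\sum|\mathcal C|^{j+1}$, where the sum runs over all components $\mathcal C$ except one largest component.

\begin{prop}\label{Moments}
Let $s>t_c$. There is $\alpha>0$ such that $L_1(s)\geq\alpha n$ whp, and $\sup_{s\leq t\leq t_1}m_j(t)=O_P(1)$ for every $j$.
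\end{prop}

\begin{Dem}
\textit{\textbf{1)}} The first claim is the sprinkling argument of \cite{RWcont}. Take $u\in(t_c,s)$ and $\beta=S(u)/2$. For any fixed $k$, whp the set $U$ of vertices in components larger than $k$ at time $u$ has at least $\beta n$ elements. It is made of at most $n/k$ components. As long as $L_1\leq\beta n/\ell^2$, the $\ell$ vertices lie in $U$ and in distinct components with probability at least $\beta^\ell/2$, and two components meeting $U$ are then merged. So $L_1>\beta n/\ell^2$ whp after $4n/(k\beta^\ell)$ more steps. It remains to take $k$ large.

\smallskip

\textit{\textbf{2)}} Fix again $u\in(t_c,s)$. By the first claim and proposition \ref{Finite}, the quantities $L_1/n,x^n_{k_1},\dots,x^n_{k_r}$ are whp bounded below on $[u,t_1]$ by a positive constant. Stop the process if this fails. Until then there is a constant $p>0$ such that, at each step, any other component of size $a>k_*$ is joined to the largest one with probability at least $pa/n$. For $a<L_1$ this is lemma \ref{Absorb}. For $a=L_1$, take one vertex in that component and the others in the largest one, and use the symmetry of the rule.

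Such an absorption lowers $nm_j$ by $a^{j+1}$. A merger of two other components, of sizes $a$ and $b$, raises $nm_j$ by at most $(a+b)^{j+1}-a^{j+1}-b^{j+1}$. This is $0$ for $j=0$, and at most $C(a^jb+ab^j)$ for $j\geq1$. The conditional mean of an increment of $m_j$ is therefore at most
\begin{equation}\label{Drift}
\frac1n\bigl(Cm_1m_j\one_{j\geq1}-p\,m_{j+1}+C\bigr),
\end{equation}
with $C$ depending on $j$. As $0\leq m_0\leq1$, the case $j=0$ gives $\int_u^{t_1}m_1=O_P(1)$.

\smallskip

\textit{\textbf{3)}} Suppose that $\int_{v}^{t_1}m_j=O_P(1)$ for some $j\geq1$ and $v\in[u,s)$, and let $v'\in(v,s)$. Let $\sigma$ be the first step after $vn$ at which $m_j\leq X$. For $X$ large, $\sigma\leq v'n$ with probability close to $1$, uniformly in large $n$. Index by steps, and put $\Pi_i=\prod_{\sigma\leq l<i}(1+Cm_1(l)/n)$. By \eqref{Drift},
\[
\frac{m_j(i)}{\Pi_i}+\frac1n\sum_{\sigma\leq l<i}\frac{p\,m_{j+1}(l)-C}{\Pi_{l+1}}
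\]
is a supermartingale. It starts below $X$ and stays above $-Ct_1$, so its supremum is $O_P(1)$. Moreover $\sup_i\Pi_i=O_P(1)$ by step 2. Hence $\sup_{[v',t_1]}m_j$ and $\int_{v'}^{t_1}m_{j+1}$ are $O_P(1)$, and we conclude by induction on $j$.
\end{Dem}

Letting $n\to\infty$ in finite partial sums, we get
\begin{equation}\label{MomRho}
\sup_{s\leq t\leq t_1}\sum_kk^j\rho_k(t)<\infty\qquad\text{for all } j \text{ and all } s>t_c.
\end{equation}
The case $j=20$ of the proposition shows that the second largest component has size $O_P(n^{1/21})$. So whp the giant is the only component larger than $N$ on $[t_0,t_1]$. Since $\sum_{k>N}\rho_k=O(1/n)$ by \eqref{MomRho}, we have whp
\begin{equation}\label{Giant}
\frac{L_1(t)}{n}-S(t)=-\sum_{k\leq N}\xi_k(t)+O(1/n),\qquad t_0\leq t\leq t_1.
\end{equation}

\subsection{The linearized equation}\label{SubLinear}

Fix an integer $q\geq1$ and, for $\la\in[0,1]$, set $w_k=k^qe^{-\la k}$. For a matrix $Q$, put
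\[
\gamma_a(Q)=Q_{aa}+\sum_{k\neq a}\frac{w_k}{w_a}\,|Q_{ka}|.
\]
The diagonal entry keeps its sign. This quantity is convex in $Q$, and it bounds the rate at which an error at size $a$ makes the norm $\sum_k w_k|z_k|$ grow under $\dot z=Qz$ (lemma \ref{Stab}). For $J>k_*$, write
\[
\pi(x)=(1-|x|)^{\ell-1}\,x_{k_1}\cdots x_{k_r}.
\]

\begin{lem}\label{Columns}
Let $Q=DF^J(x)$. Then $|Q_{ka}|\leq4\ell k$, and there is a constant $C_0$, depending only on $\ell$, $K$ and $q$, such that the following holds.
\begin{enumerate}
\item If $\la>0$ and $a>\max\bigl(K,(q+1)/\la\bigr)$, then $\displaystyle\gamma_a(Q)\leq C_0\,a\sum_{a/2\leq k\leq J}x_k$.
\item For all $a\in\mcA$, $\displaystyle\ \gamma_a(Q)\leq C_0\Bigl(1+\sum_{k\leq J}k^{q+1}x_k\Bigr)-a\,\pi(x)\one_{a>k_*}$.
\end{enumerate}
\end{lem}

\begin{Dem}
Let $X=(X_2,\dots,X_\ell)$ be independent with law $\bar x$. By symmetry,
\[
Q_{ka}=\ell\,\EE\bigl[d_k(a,X)-d_k(J+1,X)\bigr],
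\]
so $|Q_{ka}|\leq4\ell k$. Let $E$ be the event that the rule, applied to $(a,X)$, selects the first vertex, and on $E$ let $B$ be the size of its partner. In $\Delta_k$, isolate the indicators which involve the size of the first vertex. They vanish when that size is $J+1$. Each remaining indicator requires $X_i=k$ or $X_i+X_j=k$ for some $i\neq j$. Hence
\begin{equation}\label{Split}
Q_{ka}=\ell k\bigl(\PP(E,\,a+B=k)-\PP(E)\one_{k=a}\bigr)+b_{ka},
\qquad|b_{ka}|\leq Ck\bigl(x_k+(x*x)_k\bigr),
\end{equation}
where $*$ denotes convolution. The first term contributes to $\gamma_a(Q)$ at most
\[
I=\ell a\,\EE\Bigl[\Bigl(\bigl(1+\tfrac Ba\bigr)^{q+1}e^{-\la B}\,\one_{a+B\leq J}-1\Bigr)\one_E\Bigr].
\]
The terms $b_{ka}$ with $k\geq a$ contribute at most
\[
I'=Ca\sum_{a\leq k\leq J}\bigl(\tfrac ka\bigr)^{q+1}e^{-\la(k-a)}\bigl(x_k+(x*x)_k\bigr).
\]
By triangularity, the entries with $k<a$ vanish if $a>K$. If $a\leq K$ they contribute at most a constant.

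\smallskip

\textit{1.} Here $(1+y/a)^{q+1}e^{-\la y}\leq1$ for all $y\geq0$. So $I\leq0$, and $I'\leq 3Ca\sum_{k\geq a/2}x_k$.

\smallskip

\textit{2.} Clearly $I'\leq C\sum_k k^{q+1}x_k$. Since $a\bigl((1+B/a)^{q+1}-1\bigr)\leq(2B)^{q+1}$, the part of $I$ where $B\leq J$ satisfies a bound of the same form. The other part equals $-\ell a\,\PP(E,\,B=J+1)$. For $a>k_*$ this is at most $-a\pi(x)$, by lemma \ref{Absorb}.
\end{Dem}

Point 1 involves no moment of $x$, which is why it remains useful at $t_c$.

\subsection{Crossing the critical time}\label{SubCross}

\begin{prop}\label{Tight}
One has $\displaystyle\sup_{t_0\leq t\leq t_1}\sum_{k\leq N}k\,|\xi_k(t)|=O_P(n^{-1/2})$.
\end{prop}

\begin{Dem}
Take $q=1$ and $J=N$, and restrict all indices to $\mcA$, outside which $\xi$ vanishes. By \eqref{Decomp},
\begin{equation}\label{Error}
\xi(t)=\int_0^tQ(s)\xi(s)\,ds+M(t)+r(t),\qquad Q(s)=\int_0^1DF^N\bigl(\rho(s)+\theta\xi(s)\bigr)d\theta.
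\end{equation}
By convexity, $\gamma_a(Q(s))$ is bounded by applying lemma \ref{Columns} along the segment from $\rho(s)$ to $x^n(s)$.

\smallskip

\textit{\textbf{1)}} \textit{Choice of the weights.} Put $t''=(t_c+t_0)/2$. By propositions \ref{Finite} and \ref{Moments} there is $p>0$ such that whp $\pi\geq p$ on these segments, for all $s\in[t'',t_1]$. Choose $\delta>0$ so small that
\[
t':=t_c+\delta<t''\qquad\text{and}\qquad\delta+C_0(2+t_1)\delta\leq\min\bigl(1,\,p(t_0-t'')\bigr).
\]
As $S$ vanishes on $[0,t_c)$, dominated convergence provides $a_0>\max(K,2/\delta)$ such that the function $\tau(t)=1-\sum_{k<a_0/2}\rho_k(t)$ satisfies $\int_0^{t_c}\tau\leq\delta$. Define $\la(t)$ by $\la(0)=\delta$ and
\[
\dot\la=C_0(\tau+\delta)\ \text{ on }[0,t'],\qquad\dot\la=0\ \text{ on }[t',t''],\qquad\dot\la=-p\,\one_{\la>0}\ \text{ on }[t'',t_1].
\]
By the choice of $\delta$, we have $0\leq\la\leq1$ everywhere and $\la=0$ on $[t_0,t_1]$. Write $\|z\|_t=\sum_{k\leq N}ke^{-\la(t)k}|z_k|$.

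\smallskip

\textit{\textbf{2)}} \textit{The interval $[0,t']$.} Apply proposition \ref{Finite} to the sizes below $a_0/2$. Whp, at every time $t$, every point $x$ of the segment satisfies $\sum_{k\geq a_0/2}x_k\leq\tau(t)+\delta$. Point 1 of lemma \ref{Columns} then gives $\gamma_a(Q)\leq a\dot\la$ for $a\geq a_0$. For $a<a_0$, the bound on the entries gives $\gamma_a(Q)\leq4\ell e^{a_0}\sum_kk^2e^{-\delta k}$. Lemma \ref{Stab} applies. With the first part of lemma \ref{Noise}, it yields
\[
\|\xi(t')\|_{t'}\leq C\sup_{t\leq t'}\sum_{k\leq N}k^2e^{-\delta k}\,|M_k(t)+r_k(t)|=O_P(n^{-1/2}).
\]

\textit{\textbf{3)}} \textit{The interval $[t',t_1]$.} Consider the event that $L_1(t')>N$ and $m_{20}\leq X$ on $[t',t_1]$. By proposition \ref{Moments}, its probability is close to $1$ when $X$ and $n$ are large. On this event, \eqref{MomRho} and point 2 of lemma \ref{Columns} give $\gamma_a(Q)\leq C_X$ on $[t',t'']$, and whp $\gamma_a(Q)\leq C_X-pa$ on $[t'',t_1]$. In both cases $\gamma_a(Q)-a\dot\la\leq C_X$. Apply lemma \ref{Stab} from time $t'$, with $e(t)=(M+r)(t)-(M+r)(t')$. Step 2 and the second part of lemma \ref{Noise} show that $\sup_{[t',t_1]}\|\xi(t)\|_t=O_P(n^{-1/2})$. This proves the claim, since $\la=0$ on $[t_0,t_1]$.
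\end{Dem}

\subsection{End of the proof of theorem \ref{Main}}\label{SubEnd}
\mbox{}

\smallskip

\noindent\textbf{a) Convergence.} By propositions \ref{Finite} and \ref{Tight}, the variables $\sup_{[t_0,t_1]}\sum_{k\leq J}k|Z_k|$ form a tight family as $J$ varies. They increase with $J$, so their limit is almost surely finite. Hence the series defining $Y$ converges uniformly, and $Y$ is continuous, centred and Gaussian. By \eqref{Giant} and proposition \ref{Tight}, the process $(L_1-nS)/\sqrt n$ is whp within uniform distance $V_n/J+o(1)$ of $-\sum_{k\leq J}\sqrt n\,\xi_k$, where $V_n$ is tight and does not depend on $J$. Let $n\to\infty$, using proposition \ref{Finite}, and then let $J\to\infty$.

\medskip

\noindent\textbf{b) The variance is positive.} Fix $t>t_c$ and a small $h>0$. For $J$ large, let $\tilde Z$ solve \eqref{SDE} on $[t-h,t]$, starting from $0$ and driven by $\tilde W=W-W(t-h)$. Then $Z(t)-\tilde Z(t)$ is independent of $\tilde Z(t)$, so
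\[
\operatorname{Var}\sum_{k\leq J}Z_k(t)\geq\operatorname{Var}\sum_{k\leq J}\tilde Z_k(t).
\]
By \eqref{MomRho} we have $\Gamma^J_{kk}\leq Ck^{-18}$ on $[t-h,t]$. Lemmas \ref{Columns} and \ref{Stab}, with $q=1$ and $\la=0$, therefore give $\EE\sup\sum_kk|\tilde Z_k|\leq C\sqrt h$. By \eqref{Split} and \eqref{MomRho}, the matrix $Q=DF^J(\rho)$ satisfies $\sum_k|Q_{ka}|\leq Ca$. It follows that
\[
\EE\Bigl|\sum_{k\leq J}\bigl(\tilde Z_k(t)-\tilde W_k(t)\bigr)\Bigr|\leq Ch^{3/2}.
\]
Now fix $a\in\mcA$ larger than $k_*$. The integer $\sum_{k\leq J}\Delta_k$ equals $0$ with probability at least $\rho_1^\ell$. By lemma \ref{Absorb}, it equals $-a$ with probability at least $\rho_a\pi(\rho)/\ell$. Its variance is thus bounded below near $t$, uniformly in $J$, and the Gaussian variable $\sum_{k\leq J}\tilde W_k(t)$ has variance at least $h/C$. For $h$ small enough we get a positive lower bound on $\operatorname{Var}\sum_{k\leq J}Z_k(t)$ which does not depend on $J$. Variances converge along a convergent Gaussian sequence, so $\operatorname{Var}Y(t)>0$.

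\medskip

\noindent\textbf{c) Analyticity.} We first show that $\rho_k(t)$ decays exponentially in $k$. Fix $u>t_c$. On $[u,t_1]$, put $\theta=\varepsilon(t-u)$ and
\[
G=\sum_{k\leq J}\rho_k(e^{\theta k}-1),\qquad H=\sum_{k\leq J}k\rho_k(e^{\theta k}-1),
\]
and let $X$ be an upper bound for $\sum_kk\rho_k$. With $f(k)=k(e^{\theta k}-1)\one_{k\leq J}$, we have
\[
\dot G\leq\varepsilon(H+X)+\EE\bigl[f(A+B)-f(A)-f(B)\bigr].
\]
If $A,B\leq J$, the bracket is at most $Ae^{\theta A}(e^{\theta B}-1)+Be^{\theta B}(e^{\theta A}-1)$. If $B=J+1$, it equals $-f(A)$. By lemma \ref{Absorb} there are thus constants $p,C_1>0$, independent of $J$ and of $\varepsilon\leq 1$, such that
\[
\dot G\leq(\varepsilon+C_1G)(H+X)-pH+C_1.
\]
Splitting the sum $G$ at $k=1/\theta$ gives $G\leq2\theta X+\theta H$. Let $G_0=p/(4C_1)$ and $\varepsilon\leq p/4$. At a time where $G=G_0$ we would have
\[
\dot G\leq\frac{pX}{2}+C_1-\frac p2\Bigl(\frac{G_0}{\varepsilon t_1}-2X\Bigr),
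\]
which is negative for $\varepsilon$ small. As $G(u)=0$, the function $G$ never exceeds $G_0$. Letting $J\to\infty$, we find for each $t>t_c$ some $\theta>0$ and $R$ with $\sum_k\rho_k(t)e^{\theta k}<R$.

Now continue the solution of the polynomial system $\dot\rho=F^J(\rho)$ to complex times. For $x\in\mathbb C^J$ with $\sum_k|x_k|\leq R$, the formula for $\Delta_k$ gives
\[
|F^J_k(x)|\leq C_Rk\Bigl(|x_k|+\sum_{a+b=k}|x_a||x_b|\Bigr).
\]
Let $D=C_R(1+2R)$ and $|\omega|=1$, and consider
\[
P(s)=\sum_{k\leq J}|\rho_k(t+s\omega)|\,e^{(\theta-Ds)k},\qquad 0\leq s\leq\frac{\theta}{2D}.
\]
The last bound gives $P'\leq0$ as long as $P\leq R$, and $P(0)<R$. So the solution does not blow up along any ray. It extends holomorphically to the disc of centre $t$ and radius $\theta/(2D)$, where $|\rho_k|\leq Re^{-\theta k/2}$. Neither the disc nor the bound depends on $J$. The series $S=1-\sum_k\rho_k$ is therefore holomorphic on that disc, and theorem \ref{Main} is proved.

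\section{Comments}\label{SecComments}

\subsection{Related works}

Asymptotic normality of the Erd\H os--R\'enyi giant goes back to Stepanov \cite{Stepanov} and Pittel \cite{Pittel}. The idea of counting the giant as the complement of the small components is already in \cite{Pittel}. Seierstad \cite{Sei1} proved a central limit theorem in the setting of the differential equation method; proposition \ref{Finite} is a result of that kind and is not new. In \cite{Sei2} he gave conditions under which such a theorem extends to the giant, with applications to several random graph processes.

For bounded-size rules, the law of large numbers is due to Spencer and Wormald \cite{SW} and to Riordan and Warnke \cite{RWcont}. The neighbourhood of $t_c$ is described in \cite{BBW} and \cite{RWbounded}, and the latter article proves that $S$ is analytic just after $t_c$. These descriptions rely on the fact that all large components are treated alike. For the unbounded rules of section \ref{SubTriangular}, convergence of $L_1/n$ and continuity of $S$ are proved in \cite{RWcont,RWconv}. We know of no earlier result giving the order of the fluctuations of the giant, or the smoothness of $S$, for any of them. Theorem \ref{Main} shows in particular that the anomalous fluctuations reported in \cite{Grassberger} cannot persist, for these rules, at any fixed time after $t_c$.

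Several tools are borrowed. Differentiating a weighted total variation norm, so that the loss term offsets the gain term, is a standard device for coagulation equations. It is used by Ball and Carr \cite{BC} for uniqueness, by Kolokoltsov \cite{Kolo} in his work on fluctuations, and by Bailleul \cite{Bailleul} in the study of dependence on parameters. In these works it is applied while suitable moments are finite. The observation in proposition \ref{Moments} that linear absorption makes the susceptibility integrable in time, hence bounded, comes from R\'ath's study of frozen percolation \cite{Rath}. The shrinking exponential weight in the proof of analyticity is that of the abstract Cauchy--Kovalevskaya theorem \cite{Nirenberg}. The new ingredients are the automatic absorption of lemma \ref{Absorb}, the moment-free bound of lemma \ref{Columns}, and their combination in proposition \ref{Tight}.

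\subsection{General size rules before blow-up}

The product and sum rules, which keep the edge with the smaller product or sum of sizes, are not triangular. We do not prove that they converge after the phase transition. Before it, the following is known. Riordan and Warnke \cite[theorem 1]{RWsub} attach to a size rule a time $t_b$, at which the susceptibility $\sum_kkx^n_k$ diverges. For $t_1<t_b$ they prove that each $x^n_k$ converges in probability to a deterministic function $\rho_k$, uniformly on $[0,t_1]$, and that whp $x^n_k(t)\leq Ce^{-k/C}$ for all $k$ and all $t\leq t_1$. The hypothesis of the next theorem therefore holds for every $t_1<t_b$.

\begin{thm}[Fluctuations before blow-up]\label{General}
Consider any size rule. Suppose that each $x^n_k$ converges in probability to a deterministic $\rho_k$, uniformly on $[0,t_1]$, and that $\sup_{t\leq t_1}\sum_kk^{20}x^n_k(t)=O_P(1)$. Then $\sqrt n\,(x^n-\rho)$ converges in law on $[0,t_1]$ to a centred Gaussian process, with values in the space of sequences normed by $\sum_kk|z_k|$. In particular the susceptibility is asymptotically normal.
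\end{thm}

\begin{Dem}
By the hypotheses and \eqref{Decomp}, $\rho(t)$ is a probability with bounded moment of order $20$, and it solves \eqref{Eq}. Whp no component is larger than $N$.

Formula \eqref{Split} holds for every size rule. When $\la=0$, the entries with $k<a$ contribute at most $\sum_k|b_{ka}|\leq C\sum_kkx_k$ to $\gamma_a$. So, without triangularity,
\begin{equation}\label{GenCol}
\gamma_a\bigl(DF^J(x)\bigr)\leq C\Bigl(1+\sum_{k\leq J}k^{q+1}x_k\Bigr)\qquad\text{for }\la=0.
\end{equation}
Since $F_k(\rho)=F^N_k(\rho_1,\dots,\rho_N)+O(k/n)$, equation \eqref{Error} holds whp, with the same bound on $r$. Lemmas \ref{Noise} and \ref{Stab}, with $q=4$, and the bound $\sum_{k>N}k^4\rho_k=O(N^{-16})$ show that
\[
V_n:=\sqrt n\,\sup_{t\leq t_1}\sum_{k\geq1}k^4|\xi_k(t)|
\]
is tight.

Fix $J$. The function $F_k$ comes from a multilinear form with coefficients bounded by $2k$, and $\sum_k\xi_k=0$. Writing $\|\xi\|=\sum_k|\xi_k|$, we get for $k\leq J$
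\[
\Bigl|F_k(x^n)-F_k(\rho)-\sum_{a\leq J}\partial_aF^J_k(\rho)\,\xi_a\Bigr|\leq Ck\Bigl(\sum_{a>J}|\xi_a|+\|\xi\|\sum_{a>J}\rho_a+\|\xi\|^2\Bigr).
\]
The right-hand side is at most $Ckn^{-1/2}\bigl(V_nJ^{-4}+V_n^2n^{-1/2}\bigr)$. Let $y^J$ solve the $J$-dimensional equation \eqref{SDE} with $\sqrt nM$ in place of $W$, and set $y^J_k=0$ for $k>J$. Lemma \ref{Stab} and \eqref{GenCol}, now with $q=1$, give
\[
\sup_{t\leq t_1}\sum_{k\geq1}k\,\bigl|\sqrt n\,\xi_k(t)-y^J_k(t)\bigr|\leq\frac{CV_n}{J}+o_P(1).
\]
As $x^n\to\rho$ in total variation, the predictable covariance of $(\sqrt nM_k)_{k\leq J}$ has a deterministic limit. So $y^J$ converges in law to a continuous centred Gaussian process $Z^J$, as in proposition \ref{Finite}. By the last display, the laws of the $Z^J$ form a Cauchy sequence for the Prokhorov metric, and $\sqrt n\,\xi$ converges to their limit. This limit is centred and Gaussian.
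\end{Dem}

\section{Appendix on linear equations in weighted norms}

Let the indices run over a finite subset of $\NN$. Given a Lipschitz function $\la(t)$, set $w_k(t)=k^qe^{-\la(t)k}$ and $\|z\|_t=\sum_kw_k(t)|z_k|$. Define $\gamma_a$ at time $t$ with these weights, as in section \ref{SubLinear}.

\begin{lem}\label{Stab}
Let $Q,y,e$ be bounded measurable functions on $[s,t_1]$, with $e(s)=0$. Suppose that for every $a$ and almost every $t$,
\[
|\dot\la|\leq C,\qquad|Q_{aa}|\leq Ca,\qquad\gamma_a(Q)-a\dot\la\leq C.
\]
If $\zeta(t)=\zeta(s)+\int_s^t(Q\zeta+y)(u)\,du+e(t)$, then
\[
\sup_{s\leq t\leq t_1}\|\zeta(t)\|_t\leq C'\Bigl(\|\zeta(s)\|_s+\int_s^{t_1}\|y(u)\|_u\,du+\sup_{s\leq u\leq t_1}\sum_aa\,w_a(u)|e_a(u)|\Bigr),
\]
where $C'$ depends only on $C$ and $t_1$.
\end{lem}

\begin{Dem}
The function $z=\zeta-e$ is absolutely continuous, and $\dot z=Qz+y+Qe$. Almost everywhere $\frac{d}{dt}|z_k|=\operatorname{sgn}(z_k)\dot z_k$, so
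\[
\frac{d}{dt}\|z\|_t\leq\sum_a\bigl(\gamma_a(Q)-a\dot\la\bigr)w_a|z_a|+\|y+Qe\|_t\leq C\|z\|_t+\|y\|_t+\|Qe\|_t.
\]
Moreover $\|Qe\|_t\leq\sum_a\bigl(\gamma_a(Q)+2|Q_{aa}|\bigr)w_a|e_a|\leq4C\sum_aa\,w_a|e_a|$. Apply Gronwall's lemma to $\|z\|_t$, and add $\|e\|_t$.
\end{Dem}

\begin{thebibliography}{99}

\bibitem{ADS} D. Achlioptas, R.M. D'Souza, J. Spencer, Explosive percolation in random networks, \emph{Science} 323 (2009).

\bibitem{Bailleul} I.F. Bailleul, Sensitivity for Smoluchowski equation, arXiv preprint (2008).

\bibitem{BC} J.M. Ball, J. Carr, The discrete coagulation-fragmentation equations: existence, uniqueness, and density conservation, \emph{J. Stat. Phys.} 61 (1990).

\bibitem{BBW} S. Bhamidi, A. Budhiraja, X. Wang, The augmented multiplicative coalescent, bounded size rules and critical dynamics of random graphs, \emph{Probab. Theory Related Fields} 160 (2014).

\bibitem{dCDGM} R.A. da Costa, S.N. Dorogovtsev, A.V. Goltsev, J.F.F. Mendes, Explosive percolation transition is actually continuous, \emph{Phys. Rev. Lett.} 105 (2010), 255701.

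\bibitem{DM} R.M. D'Souza, M. Mitzenmacher, Local cluster aggregation models of explosive percolation, \emph{Phys. Rev. Lett.} 104 (2010), 195702.

\bibitem{EK} S.N. Ethier, T.G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Grassberger} P. Grassberger, C. Christensen, G. Bizhani, S.-W. Son, M. Paczuski, Explosive percolation is continuous, but with unusual finite size behavior, \emph{Phys. Rev. Lett.} 106 (2011), 225701.

\bibitem{Kolo} V.N. Kolokoltsov, The central limit theorem for the Smoluchovski coagulation model, \emph{Probab. Theory Related Fields} 146 (2010).

\bibitem{Nirenberg} L. Nirenberg, An abstract form of the nonlinear Cauchy--Kowalewski theorem, \emph{J. Differential Geom.} 6 (1972).

\bibitem{Pittel} B. Pittel, On tree census and the giant component in sparse random graphs, \emph{Random Structures Algorithms} 1 (1990).

\bibitem{Rath} B. R\'ath, Mean field frozen percolation, \emph{J. Stat. Phys.} 137 (2009).

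\bibitem{RWcont} O. Riordan, L. Warnke, Achlioptas process phase transitions are continuous, \emph{Ann. Appl. Probab.} 22 (2012).

\bibitem{RWsub} O. Riordan, L. Warnke, The evolution of subcritical Achlioptas processes, \emph{Random Structures Algorithms} 47 (2015); arXiv:1204.5068.

\bibitem{RWconv} O. Riordan, L. Warnke, Convergence of Achlioptas processes via differential equations with unique solutions, \emph{Combin. Probab. Comput.} 25 (2016); arXiv:1111.6179.

\bibitem{RWbounded} O. Riordan, L. Warnke, The phase transition in bounded-size Achlioptas processes, arXiv:1704.08714.

\bibitem{Sei1} T.G. Seierstad, A central limit theorem via differential equations, \emph{Ann. Appl. Probab.} 19 (2009).

\bibitem{Sei2} T.G. Seierstad, On the normality of giant components, \emph{Random Structures Algorithms} 43 (2013).

\bibitem{SW} J. Spencer, N. Wormald, Birth control for giants, \emph{Combinatorica} 27 (2007).

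\bibitem{Stepanov} V.E. Stepanov, On the probability of connectedness of a random graph $\mathcal G_m(t)$, \emph{Theory Probab. Appl.} 15 (1970).

\end{thebibliography}

\end{document}
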